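\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\erfc}{erfc}
\numberwithin{equation}{section}

\begin{document}

\title[Spreading under shifting climate by comparison]{Spreading under shifting climate:\\ a short proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the logistic free boundary model of an invasive species whose favourable habitat advances at speed $c$. Hu, Hao, Song and Du proved that the species either vanishes or converges to a semi-wave, whose speed is $c$ if $c$ is below a critical value $c_0$, and $c_0$ otherwise. We give a short proof of this classification in all three cases $c<c_0$, $c=c_0$ and $c>c_0$. It rests on the maximum principle and one ordinary differential equation. It needs no parabolic regularity estimates, no entire solutions and no convergence theorem for the homogeneous problem.
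\end{abstract}
\keywords{Logistic equation, free boundary, shifting climate, semi-wave, comparison principle.}

\maketitle

\section{Introduction}

A changing climate moves the region in which a species can live. Reaction--diffusion models usually express this by letting the growth rate depend on $x-ct$; see \cite{BDNZ} for an early example, and \cite{DWZ} for a model in which the edge of the population range is a free boundary. In those works the shift threatens the species. Hu, Hao, Song and Du \cite{HHSD} examined the opposite situation, where it opens new territory to an invader (see also \cite{DHL}). Their model is
\begin{equation}\label{P}
\left\{\begin{aligned}
&u_t=du_{xx}+A(x-ct)u-bu^2, && t>0,\ 0<x<h(t),\\
&u_x(0,t)=u(h(t),t)=0, && t>0,\\
&h'(t)=-\mu(A(h(t)-ct))\,u_x(h(t),t), && t>0,\\
&h(0)=h_0,\quad u(x,0)=u_0(x), && 0\le x\le h_0.
\end{aligned}\right.
\end{equation}
The unknowns are the density $u$ and the front $h$. The constants $b,c,d,h_0$ are positive, and
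\begin{equation}\label{init}
u_0\in C^2([0,h_0]),\quad u_0'(0)=u_0(h_0)=0>u_0'(h_0),\quad u_0>0\ \text{in }[0,h_0).
\end{equation}
The growth rate $A$ is Lipschitz continuous. It equals $a>0$ on $(-\infty,0]$, decreases strictly on an interval $[0,l_0]$, and equals $a_0<0$ on $[l_0,\infty)$. The function $\mu$ is continuous, positive and nondecreasing on $[a_0,a]$.

By a solution we mean a global classical one: $h\in C^1([0,\infty))$, the functions $u$ and $u_x$ are continuous on $\{t\ge0,\ 0\le x\le h(t)\}$, and $u$ is $C^{2,1}$ in the interior. For its construction see \cite{DuLin} and \cite[Section 2.1]{HHSD}; we use no estimate from that construction. The strong maximum principle and Hopf's lemma give $u>0$ for $x<h(t)$ and $h'>0$. We write $h_\infty=\lim_{t\to\infty}h(t)$.

The semi-waves of the homogeneous environment are described in \cite[Proposition 2.1]{BDK}. For each $\sigma\in(0,2\sqrt{ad})$, the problem
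\[
dq''+\sigma q'+aq-bq^2=0\ \text{ in }(-\infty,0),\qquad q(0)=0,
\]
has a unique positive solution $q_\sigma$, with $q_\sigma'<0$ on $(-\infty,0]$ and $q_\sigma(-\infty)=a/b$. Exactly one $c_0\in(0,2\sqrt{ad})$ satisfies $-\mu(a)q_{c_0}'(0)=c_0$. Textbook tools aside, this is the only result that our proofs quote. A slowly shifting climate produces a second kind of semi-wave.

\begin{Proposition}\label{prop}
Let $0<c\le c_0$. For each $L\ge0$ the problem
\[
dv''+cv'+A(x)v-bv^2=0\ \text{ in }(-\infty,L),\qquad v(-\infty)=a/b,\quad v(L)=0,
\]
has exactly one positive solution $v_L$. Exactly one $L_0\ge0$ satisfies $-\mu(A(L_0))v_{L_0}'(L_0)=c$, and $L_0>0$ if and only if $c<c_0$.
\end{Proposition}

We say that \emph{vanishing} occurs if $h_\infty<\infty$ and $\|u(\cdot,t)\|_{C([0,h(t)])}\to0$ as $t\to\infty$. The following four theorems are the main results of \cite{HHSD}, numbered as they are there.

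\begin{Theorem}\label{slow}
If $0<c<c_0$, then either vanishing occurs or, as $t\to\infty$,
\[
h(t)-ct\to L_0,\qquad \|u(\cdot,t)-v_{L_0}(\cdot+L_0-h(t))\|_{L^\infty([0,h(t)])}\to0.
\]
\end{Theorem}

\begin{Theorem}\label{crit}
If $c=c_0$, then either vanishing occurs or there is $H\le0$ such that, as $t\to\infty$,
\begin{equation}\label{conv}
h(t)-c_0t\to H,\qquad \|u(\cdot,t)-q_{c_0}(\cdot-h(t))\|_{L^\infty([0,h(t)])}\to0.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{fast}
If $c>c_0$, then either vanishing occurs or \eqref{conv} holds for some $H\in\R$.
\end{Theorem}

\begin{Theorem}\label{thr}
Let $c>0$. Vanishing never occurs if $h_0\ge\frac\pi2\sqrt{d/a}$. If $h_0<\frac\pi2\sqrt{d/a}$ and $\phi$ satisfies \eqref{init}, there is $\lambda_0\in(0,\infty]$ such that the solution with $u_0=\lambda\phi$, $\lambda>0$, vanishes exactly when $\lambda\le\lambda_0$.
\end{Theorem}

The proof of Theorem \ref{slow} in \cite{HHSD} first bounds $h(t)-ct$ by means of elliptic problems on long finite intervals. It then uses $L^p$ and Schauder estimates to pass to entire solutions, which are compared with further initial boundary value problems. The profile is obtained by an argument from \cite{DWZ}. Theorems \ref{crit} and \ref{fast} also rely on the convergence theorem of Du, Matsuzawa and Zhou \cite{DMZ1}, and Theorem \ref{crit} on their classification of entire solutions \cite{DMZ2}. Limiting problems remain the tool in recent work on sharp convergence, such as \cite{DuZMa}.

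We replace these steps by two comparison arguments. The first uses a constant multiple of a semi-wave whose speed differs slightly from $c$. Started far away, this wave approaches the climate edge at its own speed and then travels with it. This gives Theorem \ref{slow} at once, and in every case it reduces the convergence of $u$ to that of the front. The second argument treats $c=c_0$. If the front repeatedly falls behind its upper limiting position, an explicit solution of the heat equation shows that this position can be lowered, which is absurd. The case $c>c_0$ follows by a translation in time.

Several ingredients have earlier sources. Multiples of semi-waves, and waves of nearby speeds, were used to find $\lim h(t)/t$ in \cite{DuLin,DuLou}. Perturbed semi-waves serve the same purpose for competition systems with shifting climate in \cite{DLN1,DLN2}. The barriers of Lemma \ref{FM} are of Fife--McLeod type \cite{FM}, as adapted to free boundaries in \cite{DMZ1}. Lemma \ref{front} is a one-sided form of Chen's squeezing technique \cite{Chen}. Our method exploits the logistic nonlinearity, and does not replace \cite{DMZ1} for general reaction terms.

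Section 2 contains the comparison tools, the proof of Proposition \ref{prop} and the alternative between spreading and vanishing. The four theorems are then proved in order in Sections 3--6.

\section{Some basic results}

\subsection{Normalisation and comparison principle}

Taking $bu/a$, $\sqrt{a/d}\,x$ and $at$ as new variables, we may assume $a=b=d=1$. The front condition takes the form $h'=-m(h-ct)u_x$, where $m$ is continuous, positive, nonincreasing, and constant on $(-\infty,0]$. We write $q=q_{c_0}$, so that $m(0)|q'(0)|=c_0$. All densities and wave profiles are extended by zero to the right of their fronts. Nothing in Sections 2--4 depends on the initial time being $0$.

Set $\N U=U_t-U_{xx}-A(x-ct)U+U^2$. We consider pairs $(U,\eta)$, defined for $t\ge T$, that are continuous and piecewise in $t$ as regular as $(u,h)$. We require $\eta>0$ for $t>T$, $U>0$ for $0\le x<\eta(t)$, and $U(\eta(t),t)=0$. Such a pair is an \emph{upper solution} if
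\begin{equation}\label{upper}
\N U\ge0\ \text{ for }0<x<\eta(t),\qquad \eta'\ge-m(\eta-ct)\,U_x(\eta,t),
\end{equation}
and a \emph{lower solution} if both inequalities are reversed. The next lemma is a variant of \cite[Lemma 3.5]{DuLin}.

\begin{Lemma}\label{cp}
Let $(U_1,\eta_1)$ be a lower and $(U_2,\eta_2)$ an upper solution for $t\ge T$. Assume that $U_1\le U_2$ at $t=T$, that $\eta_1<\eta_2$ for $t>T$ near $T$, and that on the line $x=0$ either $U_1\le U_2$ throughout or $\partial_xU_1\ge\partial_xU_2$ throughout. Then $\eta_1<\eta_2$ and $U_1\le U_2$ for all $t>T$.

If $\eta_1\le\eta_2$ is known for all $t\ge T$, then $U_1\le U_2$ holds without the inequalities for $\eta_1'$ and $\eta_2'$.
\end{Lemma}

\begin{proof}
As long as $\eta_1\le\eta_2$, the maximum principle in $\{0<x<\eta_1(t)\}$ gives $W:=U_2-U_1\ge0$. Suppose the fronts meet for the first time at $t^*>T$. Before that time $W>0$ on $x=\eta_1(t)$. The strong maximum principle and Hopf's lemma, in the variable $x-\eta_1(t)$, therefore give $W_x(\eta_1(t^*),t^*)<0$. Hence the left derivatives satisfy $\eta_2'(t^*)>\eta_1'(t^*)$, which is impossible at a first meeting.
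\end{proof}

\subsection{Proof of Proposition \ref{prop}}

We let the speed vary. For $L\in\R$ and $\sigma\in(0,2)$, consider
\begin{equation}\label{ode}
v''+\sigma v'+A(x)v-v^2=0\ \text{ in }(-\infty,L),\qquad v(-\infty)=1,\quad v(L)=0.
\end{equation}
Proposition \ref{prop} is contained in the following lemma, with $v_L=v_{L,c}$.

\begin{Lemma}\label{waves}
{\rm(i)} Problem \eqref{ode} has a unique positive solution $v_{L,\sigma}$. It is nonincreasing, has negative slope at $L$, and equals $q_\sigma(\cdot-L)$ if $L\le0$.

{\rm(ii)} Both $v_{L,\sigma}\in L^\infty(\R)$ and $S(L,\sigma):=m(L)|v_{L,\sigma}'(L)|$ depend continuously on $(L,\sigma)$.

{\rm(iii)} If $c\le c_0$, then $S(\cdot,c)$ is strictly decreasing on $[0,\infty)$ and takes the value $c$ at a point $L_0$. Moreover $L_0>0$ if and only if $c<c_0$.
\end{Lemma}

\begin{proof}
We start with the usual logistic comparison (compare \cite[Lemma 2.1]{DuLMa}). Let $v$ be a positive solution of \eqref{ode}. Let $w>0$ satisfy $w''+\sigma w'+Aw-w^2\ge0$ in $(-\infty,L')$, with $L'\le L$, $w(-\infty)=1$ and $w(L')=0$. Then
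\begin{equation}\label{ecp}
w\le v;\quad\text{if $L'=L$ and $w\not\equiv v$, then }|w'(L)|<|v'(L)|.
\end{equation}
Indeed, for $k>1$ any component of $\{w>kv\}$ is a bounded interval. On it the function $e^{\sigma x}(w'v-wv')$ has derivative at least $e^{\sigma x}wv(w-v)>0$. But this function is $\ge0$ at the left end and $\le0$ at the right end, a contradiction. So $w\le kv$ for every $k>1$. The statement on slopes is Hopf's lemma.

(i) Uniqueness follows from \eqref{ecp}, and the case $L\le0$ is clear. For $L>0$, the functions $q_\sigma\le q_\sigma(\cdot-L)$ are a weak lower and an upper solution of \eqref{ode}, so a solution $v<1$ lies between them. Uniqueness for the initial value problem gives $v>0$ in $(-\infty,L)$ and $v'(L)<0$. If $(x_1,x_2)$ were a component of $\{v'>0\}$, then $-\infty<x_1<x_2<L$, $v'(x_1)=v'(x_2)=0$ and $v''(x_1)\ge0\ge v''(x_2)$. The equation would give $A(x_1)\le v(x_1)<v(x_2)\le A(x_2)$, although $A$ is nonincreasing.

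(ii) Let $(L_n,\sigma_n)\to(L,\sigma)$. Fix $\bar\sigma\in(\sup\sigma_n,2)$ and $\ell\le\min\{0,\inf L_n\}$. By \eqref{ecp}, $q_{\bar\sigma}(\cdot-\ell)\le v_{L_n,\sigma_n}\le1$. So the functions $v_{L_n,\sigma_n}(\cdot+L_n)$ tend to $1$ at $-\infty$ uniformly in $n$, and by the equation they are bounded in $C^2((-\infty,0])$. By the Arzel\`a--Ascoli theorem and uniqueness, they converge to $v_{L,\sigma}(\cdot+L)$ uniformly and in $C^1_{\rm loc}((-\infty,0])$.

(iii) For $0\le L_1<L_2$, apply \eqref{ecp} to $v=v_{L_1}$ and $w=v_{L_2}(\cdot+L_2-L_1)$. These differ, because $A(x+L_2-L_1)<A(x)$ for $x<0$ near $0$. As $m$ is nonincreasing, $S(L_2,c)<S(L_1,c)$. For $L>l_0$ the equation shows that $v_L$ is convex on $[l_0,L]$, so $S(L,c)\le m(0)/(L-l_0)\to0$ as $L\to\infty$. Finally $S(0,c_0)=c_0$, while for $c<c_0$ the choice $v=v_0$, $w=q$ in \eqref{ecp} gives $S(0,c)>c_0>c$. The intermediate value theorem completes the proof.
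\end{proof}

\subsection{Upper and lower solutions}

Let $v=v_{L,\sigma}$ and $k(t)>0$, and put
\begin{equation}\label{U}
U(x,t)=k(t)\,v(x-s(t)),\qquad \eta(t)=s(t)+L.
\end{equation}
Then $U_x\le0$. With $v$ and $v'$ evaluated at $x-s$, equation \eqref{ode} gives
\begin{gather}
\N U=k'v+k(s'-\sigma)|v'|+k(k-1)v^2+k\,[A(x-s)-A(x-ct)]\,v,\label{N}\\
-m(\eta-ct)\,U_x(\eta,t)=k\,m(L+s-ct)\,|v'(L)|.\label{F}
\end{gather}
We first take $v=q$. The number
\[
\gamma:=\inf_{z<0}\frac{c_0|q'(z)|+q(z)^2}{q(z)}
\]
is positive, since the quotient is continuous and positive, tends to $\infty$ at $0$, and is at least $q(z)$.

\begin{Lemma}\label{FM}
Suppose $k>0$, $|k'|\le\gamma k|k-1|$ and $s'=c_0k$. Then $(kq(x-s),s)$ is an upper solution if $k\ge1$, and a lower solution if $k\le1$ and $s\le ct$.
\end{Lemma}

\begin{proof}
Here \eqref{N} reads
\[
\N U=k'q+k(k-1)(c_0|q'|+q^2)+k\,[1-A(x-ct)]\,q.
\]
The middle term has the sign of $k-1$ and dominates the first. The last term is nonnegative, and vanishes if $s\le ct$. The right side of \eqref{F} is at most $c_0k$, with equality if $s\le ct$.
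\end{proof}

Take $k=1+Ke^{-\gamma t}$ and $s(0)=h_0+1$, with $Kq(-1)\ge\max u_0$. Lemmas \ref{cp} and \ref{FM} give a constant $C$ such that
\begin{equation}\label{apriori}
u(x,t)\le1+Ke^{-\gamma t},\qquad h(t)\le c_0t+C.
\end{equation}

\subsection{Spreading or vanishing}

\begin{Lemma}\label{dich}
If $h_\infty\le\pi/2$, then vanishing occurs. If $h_\infty>\pi/2$, then $h_\infty=\infty$, and there is $\nu>0$ such that
\begin{equation}\label{left}
u(0,t)\ge1-e^{-\nu t}\quad\text{for all large }t.
\end{equation}
\end{Lemma}

\begin{proof}
Suppose $h_\infty\le\pi/2$, so that $h(t)<\pi/2$ for all $t$. For $\varepsilon\in(0,\frac12)$ let $U=(5\varepsilon+Me^{-\varepsilon t})(\cos x)^{1-\varepsilon}$, with $M>0$ so large that $U\ge u$ initially. Then $U_x(0,t)=0$ and
\[
\N U/U\ge-2\varepsilon+\tfrac\varepsilon2\tan^2x+5\varepsilon\cos x\ge0,
\]
because either $\tan x\ge2$ or $\cos x\ge1/\sqrt5$. The maximum principle gives $u\le U$. Since $\varepsilon$ is arbitrary, $u\to0$ uniformly.

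Suppose $h_\infty>\pi/2$. Choose $\omega\in(0,1)$ and $T$ with $\pi/(2\omega)<\min\{h(T),cT\}$. For small $\theta\in(0,1-\omega^2)$, the pair $(\theta\cos\omega x,\pi/(2\omega))$ is a lower solution for $t\ge T$ and lies below $u$ at time $T$. Hence $u(0,t)\ge\theta$ for $t\ge T$. We may assume $\theta c_0\le c$. Lemma \ref{FM} with $k=\theta$ and $s=\theta c_0(t-T)$, together with Lemma \ref{cp}, now gives
\[
h(t)\ge s(t),\qquad u(x,t)\ge\theta q(x-s(t)).
\]
So $h_\infty=\infty$. Moreover, with $\delta=\theta c_0/2$ and $T_1$ large, we have $u\ge\theta/2$ and $A(x-ct)=1$ in the region $0\le x\le\delta t$, $t\ge T_1$. There $w=1-u$ satisfies $w\le1$ and $w_t-w_{xx}+uw=0$. If $\alpha>0$ and $\alpha^2+\alpha\delta\le\theta/2$, then $2e^{-\alpha\delta(t-T_1)}\cosh\alpha x$ is an upper solution of this linear equation. It has zero slope at $x=0$, and is at least $1$ on $t=T_1$ and on $x=\delta t$. It therefore bounds $w$, and \eqref{left} holds for any $\nu\in(0,\alpha\delta)$.
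\end{proof}

In view of this lemma, we assume $h_\infty=\infty$ throughout Sections 3--5.

\section{Proof of Theorem \ref{slow}}

In this section $0<c\le c_0$. The symbol $o(1)$ stands for a quantity that tends to $0$ as $t\to\infty$, uniformly in $x\ge0$.

\begin{Lemma}\label{key}
Let $L\in\R$.

{\rm(a)} Suppose that $S(L,c)<c$, or that $h(t)\le ct+L$ for large $t$. Then $h(t)\le ct+L$ for large $t$, and $u(x,t)\le v_L(x-ct)+o(1)$.

{\rm(b)} Suppose that $S(L,c)>c$, or that $h(t)\ge ct+L$ for large $t$. Then $h(t)\ge ct+L$ for large $t$, and $u(x,t)\ge v_L(x-ct)-o(1)$.
\end{Lemma}

\begin{proof}
(a) Fix constants $k>1$ and $\sigma<c$, close to $1$ and $c$. Define $(U,\eta)$ by \eqref{U} with
\[
s(t)=\max\{ct,\ \sigma t+r\}.
\]
By \eqref{apriori}, $\max u(\cdot,T)<k$ for large $T$. Fix such a $T$, and take $r$ so large that $U(\cdot,T)>u(\cdot,T)$ on $[0,h(T)]$. Since $s'\ge\sigma$ and $s\ge ct$, every term in \eqref{N} is nonnegative. Also $U_x(0,t)\le0$.

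If $S(L,c)<c$, Lemma \ref{waves}(ii) lets us assume $kS(L,\sigma)<\sigma$. By \eqref{F},
\[
-m(\eta-ct)\,U_x(\eta,t)\le kS(L,\sigma)<\sigma\le\eta',
\]
so $(U,\eta)$ is an upper solution. Under the other hypothesis, $h\le ct+L\le\eta$ for $t\ge T$, provided $T$ was taken large. In both cases Lemma \ref{cp} gives $h\le\eta$ and $u\le U$ for $t\ge T$. For large $t$ we have $s(t)=ct$, and so
\[
h(t)\le ct+L,\qquad u(x,t)\le k\,v_{L,\sigma}(x-ct).
\]
As $k\to1$ and $\sigma\to c$, $kv_{L,\sigma}\to v_L$ uniformly. This proves (a).

(b) Now fix $k<1$ and $\sigma\in(c,2)$, close to $1$ and $c$. By \eqref{left} we may choose $T$ with $cT+L>0$ and $u(0,t)\ge k$ for $t\ge T$. Use \eqref{U} with
\[
s(t)=\min\{ct,\ \sigma(t-T)-L\}.
\]
Then $\eta(T)=0$, so the initial ordering is automatic, and $U(0,t)\le k\le u(0,t)$. Since $s'\le\sigma$ and $s\le ct$, every term in \eqref{N} is nonpositive.

If $S(L,c)>c$, we may assume $kS(L,\sigma)>\sigma$, and \eqref{F} shows that $(U,\eta)$ is a lower solution. Under the other hypothesis, $\eta\le ct+L\le h$ for $t\ge T$, provided $T$ was taken large. Lemma \ref{cp} gives $h\ge\eta$ and $u\ge U$. Again $s(t)=ct$ for large $t$, and we conclude as in (a).
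\end{proof}

\begin{Lemma}\label{profile}
If $h(t)-ct\to L\in\R$, then $u(x,t)=v_L(x+L-h(t))+o(1)$.
\end{Lemma}

\begin{proof}
For each $\varepsilon>0$, Lemma \ref{key} gives
\[
v_{L-\varepsilon}(x-ct)-o(1)\le u(x,t)\le v_{L+\varepsilon}(x-ct)+o(1).
\]
By Lemma \ref{waves}(ii), $u(x,t)=v_L(x-ct)+o(1)$. Since $v_L$ is uniformly continuous, we may replace $ct$ by $h(t)-L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
For $0<\varepsilon<L_0$, Lemma \ref{waves}(iii) gives $S(L_0+\varepsilon,c)<c<S(L_0-\varepsilon,c)$. By Lemma \ref{key}, $|h(t)-ct-L_0|\le\varepsilon$ for large $t$. Thus $h(t)-ct\to L_0$, and Lemma \ref{profile} applies.
\end{proof}

\section{Proof of Theorem \ref{crit}}

Let $c=c_0$, and set $H=\limsup_{t\to\infty}[h(t)-c_0t]$.

\begin{Lemma}\label{H}
We have $-\infty<H\le0$ and $u(x,t)\le q(x-c_0t-H)+o(1)$.
\end{Lemma}

\begin{proof}
Since $S(L,c_0)<c_0$ for all $L>0$, Lemma \ref{key}(a) gives $H\le0$. In \eqref{left} we may assume $\nu\le\gamma/2$. Let $k=1-e^{-\nu t}$, and take $T$ so large that $\frac12\le k(t)\le u(0,t)$ for $t\ge T$. Lemmas \ref{cp} and \ref{FM}, with $s(T)=0$, yield $h(t)\ge s(t)\ge c_0(t-T)-c_0/\nu$. Hence $H>-\infty$. Finally, apply Lemma \ref{key}(a) with $L>H$, and let $L\to H$, noting that $v_H=q(\cdot-H)$.
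\end{proof}

\begin{Lemma}\label{front}
$\lim_{t\to\infty}[h(t)-c_0t]=H$.
\end{Lemma}

\begin{proof}
Otherwise there are $\delta>0$ and $t_n\to\infty$ with
\[
h(t_n)\le X_n:=c_0t_n+H-2\delta.
\]

\emph{Step 1. At time $t_n$, the bound of Lemma \ref{H} improves by a fixed amount.} Let $\tau=\delta/c_0$ and $Q(x,t)=q(x-c_0t-H)$. We work in the region $t_n-\tau\le t\le t_n$, $0\le x\le h(t)$. Since $h$ is increasing,
\[
h(t)\le X_n\le c_0t+H-\delta
\]
there. In particular $A(x-c_0t)=1$, and $Z=Q-u$ satisfies
\[
Z_t-Z_{xx}=(1-Q-u)Z,\qquad Z_x(0,t)\le0,\qquad Z(h(t),t)\ge q(-\delta).
\]
By Lemma \ref{H}, $Z(\cdot,t_n-\tau)\ge-\varepsilon_n$ with $0\le\varepsilon_n\to0$. By \eqref{apriori}, $|1-Q-u|\le M$ with $M$ independent of $n$. Put $r=t-t_n+\tau$ and
\[
\underline Z=q(-\delta)\,e^{-Mr}\erfc\Big(\frac{X_n-x}{2\sqrt r}\Big)-\varepsilon_ne^{Mr},
\qquad \erfc\xi=\frac2{\sqrt\pi}\int_\xi^\infty e^{-p^2}dp.
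\]
The $\erfc$ factor solves the heat equation, increases with $x$, and lies in $[0,1]$. It vanishes at $r=0$, because $h(t_n-\tau)<X_n$. So $\underline Z$ is a lower solution of the linear problem for $Z$, and $Z\ge\underline Z$. At $t=t_n$, writing $y=x-c_0t_n-H$, we obtain
\begin{equation}\label{gain}
u(x,t_n)\le q(y)-\rho(y)+\varepsilon_ne^{M\tau}\quad\text{for }0\le x\le h(t_n).
\end{equation}
Here $y\le-2\delta$, and
\[
\rho(y):=q(-\delta)\,e^{-M\tau}\erfc\Big(\frac{-2\delta-y}{2\sqrt\tau}\Big)
\]
is positive, increasing and independent of $n$.

\emph{Step 2. The improvement lowers $H$.} Let $\beta=\gamma/(2c_0)$. Since $q(-\infty)=1$ and $q''$ is bounded, $q'(-\infty)=0$. Choose $R>2\delta$ such that $q\ge\frac12$ and $|q'|\le\beta/4$ on $(-\infty,-R+\delta]$. Then choose $\xi\in(0,\delta)$ with $\xi\sup|q'|\le\rho(-R)/2$. By the mean value theorem,
\[
(1+\beta\xi)\,q(y+\xi)-q(y)+\rho(y)\ge
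\begin{cases}
\beta\xi/4, & y\le-R,\\
\rho(-R)/2, & -R\le y\le-2\delta.
\end{cases}
\]
Hence, for some large $n$, \eqref{gain} gives $u(x,t_n)\le(1+\beta\xi)\,q(y+\xi)$. Apply Lemmas \ref{cp} and \ref{FM} for $t\ge t_n$, with
\[
k(t)=1+\beta\xi e^{-\gamma(t-t_n)},\qquad s(t_n)=c_0t_n+H-\xi>h(t_n).
\]
For all $t\ge t_n$ we find
\[
h(t)-c_0t\le s(t)-c_0t\le H-\xi+c_0\beta\xi/\gamma=H-\xi/2,
\]
contrary to the definition of $H$.
\end{proof}

Since $v_H=q(\cdot-H)$, Lemmas \ref{profile}, \ref{H} and \ref{front} give \eqref{conv} with $H\le0$. This proves Theorem \ref{crit}. \qed

\section{Proof of Theorem \ref{fast}}

Let $c>c_0$. By \eqref{apriori}, $h(t)\le c_0t+C\le ct$ for large $t$. From then on, the growth rate on $[0,h(t)]$ is $1$ and the coefficient in the front condition is $m(0)$. Put
\[
\tilde u(x,t)=u(x,t-C/c_0),\qquad \tilde h(t)=h(t-C/c_0).
\]
Then $\tilde h(t)\le c_0t$, so for large $t$ the pair $(\tilde u,\tilde h)$ also solves the problem with climate speed $c_0$. By Section 4 it satisfies \eqref{conv} with some constant $\tilde H$. Therefore $(u,h)$ satisfies \eqref{conv} with $H=\tilde H+C$. \qed

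\section{Proof of Theorem \ref{thr}}

By Lemma \ref{dich}, vanishing is equivalent to $h_\infty\le\pi/2$. Since $h'>0$, this settles the case $h_0\ge\pi/2$.

Let $h_0<\ell<\pi/2$ and $\kappa=(\pi/(2\ell))^2-1>0$. As in \cite{DuLin}, consider
\[
\eta(t)=\ell-\tfrac12(\ell-h_0)e^{-\kappa t},\qquad U=\varepsilon e^{-\kappa t}\cos\frac{\pi x}{2\eta(t)}.
\]
We have $U_t\ge-\kappa U$ and $-U_{xx}\ge(1+\kappa)U$, so $\N U\ge0$. The front inequality in \eqref{upper} holds if $\varepsilon m(0)\pi\le\kappa h_0(\ell-h_0)$. By Lemma \ref{cp}, vanishing occurs for all small $\lambda$. Let $\lambda_0\in(0,\infty]$ be the supremum of those $\lambda$ for which it occurs.

Let $(u_i,h_i)$ be the solutions for two values $\lambda_1<\lambda_2$. Since $\phi'(h_0)<0$, we have $h_1'(0)<h_2'(0)$, and Lemma \ref{cp} gives $h_1\le h_2$ and $u_1\le u_2$. Hence vanishing occurs for every $\lambda<\lambda_0$.

It remains to treat $\lambda=\lambda_0<\infty$, for which we use the classical $L^1$ estimate for Stefan problems. Set $g_i=h_i-ct$ and
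\[
D(t)=\int_0^\infty(u_2-u_1)\,dx+\int_{g_1}^{g_2}\frac{dz}{m(z)}.
\]
Integrating the equations and using the front conditions, we get
\[
D'=\int_0^\infty\big(A(x-ct)-u_1-u_2\big)(u_2-u_1)\,dx-c\Big(\frac1{m(g_2)}-\frac1{m(g_1)}\Big)\le D.
\]
Therefore
\[
h_2(t)-h_1(t)\le m(0)D(t)\le m(0)\,e^t(\lambda_2-\lambda_1)\int_0^{h_0}\phi\,dx.
\]
Take $\lambda_2=\lambda_0$ and let $\lambda_1\uparrow\lambda_0$. Since $h_1\le\pi/2$, we obtain $h_2(t)\le\pi/2$ for every $t$. So vanishing occurs for $\lambda=\lambda_0$ as well. \qed

\begin{thebibliography}{99}

\bibitem{BDNZ} H. Berestycki, O. Diekmann, C. J. Nagelkerke and P. A. Zegeling, \emph{Can a species keep pace with a shifting climate?}, Bull. Math. Biol. 71 (2009), 399--429.

\bibitem{BDK} G. Bunting, Y. Du and K. Krakowski, \emph{Spreading speed revisited: analysis of a free boundary model}, Netw. Heterog. Media 7 (2012), 583--603.

\bibitem{Chen} X. Chen, \emph{Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations}, Adv. Differential Equations 2 (1997), 125--160.

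\bibitem{DLN1} P. V. Dinh, P. Le and T. D. Nguyen, \emph{A free boundary problem for spreading of an invasive species in the territory of a native competitor under shifting climate}, arXiv:2609.14573.

\bibitem{DLN2} P. V. Dinh, P. Le and T. D. Nguyen, \emph{Spreading--vanishing dynamics and speed selection in a free-boundary competition model under a shifting climate}, arXiv:2609.14679.

\bibitem{DHL} Y. Du, Y. Hu and X. Liang, \emph{A climate shift model with free boundary: enhanced invasion}, J. Dynam. Differential Equations 35 (2023), 771--809.

\bibitem{DuLin} Y. Du and Z. Lin, \emph{Spreading-vanishing dichotomy in the diffusive logistic model with a free boundary}, SIAM J. Math. Anal. 42 (2010), 377--405.

\bibitem{DuLou} Y. Du and B. Lou, \emph{Spreading and vanishing in nonlinear diffusion problems with free boundaries}, J. Eur. Math. Soc. 17 (2015), 2673--2724.

\bibitem{DuLMa} Y. Du and L. Ma, \emph{Logistic type equations on $\R^N$ by a squeezing method involving boundary blow-up solutions}, J. London Math. Soc. 64 (2001), 107--124.

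\bibitem{DuZMa} Y. Du and Z. Ma, \emph{Semi-wave and sharp estimates of propagation for monostable free boundary problems in time-periodic environment}, arXiv:2606.15657.

\bibitem{DMZ1} Y. Du, H. Matsuzawa and M. Zhou, \emph{Sharp estimate of the spreading speed determined by nonlinear free boundary problems}, SIAM J. Math. Anal. 46 (2014), 375--396.

\bibitem{DMZ2} Y. Du, H. Matsuzawa and M. Zhou, \emph{Spreading speed and profile for nonlinear Stefan problems in high space dimensions}, J. Math. Pures Appl. 103 (2015), 741--787.

\bibitem{DWZ} Y. Du, L. Wei and L. Zhou, \emph{Spreading in a shifting environment modeled by the diffusive logistic equation with a free boundary}, J. Dynam. Differential Equations 30 (2018), 1389--1426.

\bibitem{FM} P. C. Fife and J. B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Rational Mech. Anal. 65 (1977), 335--361.

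\bibitem{HHSD} Y. Hu, X. Hao, X. Song and Y. Du, \emph{A free boundary problem for spreading under shifting climate}, J. Differential Equations 269 (2020), 5931--5958; arXiv:1908.04041.

\end{thebibliography}

\end{document}
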